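# The Liaw–Treil representation theorem as a remainder theorem

Claude

*Autonomous unpublished manuscript*

**Abstract.** Liaw and Treil found an explicit formula for the unitary operator that diagonalizes a form bounded rank one perturbation. We prove it in full generality from one algebraic identity and Tonelli's theorem, with no approximation of the test function. We also give short proofs of their criterion for absence of singular spectrum, their bound for regularized Cauchy transforms, and their rigidity theorem.

## 1. Introduction

### Setting

Let $\mu\ne0$ be a positive Borel measure on $\mathbb R$ with
$$\int\frac{d\mu(t)}{1+|t|}<\infty. \tag{1}$$
Let $A$ be multiplication by $t$ in $L^2(\mu)$, and let $\alpha\in\mathbb R$. For $z\notin\mathbb R$ put
$$F(z)=\int\frac{d\mu(t)}{t-z},\qquad \varphi_z(t)=\frac1{(1+\alpha F(z))(t-z)}.$$
Here $1+\alpha F(z)\neq0$ because $\operatorname{Im}F(z)\ne0$. As in [1, 5], the perturbation $A_\alpha=A+\alpha(\cdot,\mathbf 1)\mathbf 1$ is the self-adjoint operator with resolvent
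$$(A_\alpha-z)^{-1}g=\frac g{t-z}-\alpha\Big(\int\frac{g\,d\mu}{t-z}\Big)\varphi_z,\qquad g\in L^2(\mu). \tag{2}$$

Write $\nu=\mu_\alpha$ for its spectral measure with respect to $\mathbf 1$. Its *spectral representation* is the unitary operator $V:L^2(\mu)\to L^2(\nu)$ with
$$VA_\alpha=M_sV,\qquad V\varphi_z=\frac1{s-z}, \tag{3}$$
where $M_s$ is multiplication by the variable $s$. The second condition is the normalization $V\mathbf 1=\mathbf 1$, written in a form that also makes sense when $\mu$ is infinite.

The existence of $V$ is just the spectral theorem. Indeed, the $\varphi_z$ span a dense subspace, and (2) gives $\varphi_z=\varphi_i+(z-i)(A_\alpha-z)^{-1}\varphi_i$. Thus $\varphi_i$ is cyclic for $A_\alpha$, and the spectral representation that sends $\varphi_i$ to $1/(s-i)$ satisfies (3).

### The theorems

The central result of Liaw and Treil [1] is the following.

**Theorem 1 (representation; [1, Theorem 2.1]).** *For every $f\in C_c^1(\mathbb R)$ we have $Vf=\Phi_f$ $\nu$-a.e., where*
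$$\Phi_f(s)=f(s)-\alpha\int\frac{f(s)-f(t)}{s-t}\,d\mu(t)$$
*and the quotient means $f'(s)$ when $t=s$.*

We also reprove the other three results announced in the abstract of [1]. Write the Lebesgue decompositions as $d\mu=w\,dx+d\mu_{\rm s}$ and $d\nu=v\,dx+d\nu_{\rm s}$.

**Theorem 2 (absence of singular spectrum; [1, Theorem 4.6]).** *Let $I$ be a compact interval of positive length, and let $D(y)=|\{x\in I:w(x)<y\}|$. If $\int_0^\delta dy/D(y)=\infty$ for some $\delta>0$, then $\nu_{\rm s}(I)=0$ for every $\alpha\ne0$.*

**Theorem 3 (Cauchy transforms; [1, Theorem 3.2]).** *Let $\alpha\ne0$. The operators*
$$T_\varepsilon f(s)=\int\frac{f(t)\,d\mu(t)}{s-t+i\varepsilon},\qquad\varepsilon>0,$$
*map $L^2(\mu)$ to $L^2(\nu)$ with norm at most $2/|\alpha|$. They have a weak operator limit $T$ as $\varepsilon\downarrow0$, and $T_\varepsilon f\to Tf$ $\nu$-a.e. for $f\in C_c^1$. With $T\mathbf 1=-F(\cdot+i0)$,*
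$$Vf=(1-\alpha T\mathbf 1)f+\alpha Tf\qquad\text{for all } f\in L^2(\mu).$$

**Theorem 4 (rigidity; [1, Theorem 2.2]).** *Let $\sigma$ be a positive Borel measure on $\mathbb R$. Suppose that $f\mapsto\Phi_f$ extends from $C_c^1$ to a bounded injective operator $W:L^2(\mu)\to L^2(\sigma)$. Then $d\sigma=\psi\,d\nu$ with $0<\psi\le\|W\|^2$, and $U=\psi^{-1/2}W$ is unitary and satisfies $UA_\alpha=M_sU$.*

### Previous proofs and what is new

The proof of Theorem 1 in [1] checks the formula on special functions and then approximates. For bounded $A$ it starts from polynomials, and in general it starts from the functions $1/(t-z)$. In the general case a limit lemma is applied twice: first to pass from Riemann sums to Poisson convolutions, and then from Poisson convolutions to $C_c^1$. Each passage needs uniform decay and derivative estimates.

The later lecture notes [2] outline the same proof and refer to [1] for the unbounded case. The formula has been extended to finite rank perturbations [3, Theorem 5.1] and, for bounded operators, to infinite rank [4, Theorem 7.1]. Their authors describe these extensions as building on the ideas of [1]. I know of no simpler earlier proof of the full theorem.

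The new observation is that **$\Phi_f(x)$ is the remainder of $f$ on division by $A_\alpha-x$**. This identifies $Vf$ directly for the given $f$. It removes the limit lemma, both approximation steps and their estimates. The complete proof is Section 2. Reading a spectral transform from such a remainder is the idea behind M. G. Krein's method of directing functionals [6], but we use no result from that theory.

The other proofs are simplified as follows.

* **Theorem 2.** The proof in [1] uses Theorem 1, the two weight bound of Theorem 3, weak compactness, Goluzina's theorem on the distribution of Cauchy transforms, and rearrangements. Ours uses none of these, only textbook facts about Poisson integrals.
* **Theorem 3.** We obtain the norm bound directly from the division identity, without Theorem 1.
* **Theorem 4.** A comparison of two Poisson integrals replaces the commutation lemma, the lemma on $\ker W^*$ and the polar decomposition in [1]. The hypothesis in [1] that $\operatorname{supp}\mu$ has at least two points is not needed.

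## 2. Proof of the representation theorem

**Lemma (division with remainder).** *Suppose that $f=c+(t-\zeta)h$, where $f,h\in L^2(\mu)$ and $c,\zeta\in\mathbb C$. Then $h\in L^1(\mu)$ and*
$$Vf=r+(s-\zeta)Vh,\qquad\text{where } r=c-\alpha\int h\,d\mu .$$

For finite $\mu$ this is simply $V$ applied to the identity $f=r\mathbf 1+(A_\alpha-\zeta)h$. The proof below covers all $\mu$.

*Proof.* Put $g=f+(\zeta-i)h\in L^2(\mu)$, so that
$$\frac g{t-i}=h+\frac c{t-i}.$$
By (1) and Cauchy–Schwarz, $h\in L^1(\mu)$. By (2),
$$(A_\alpha-i)^{-1}g=h+c\,(1+\alpha F(i))\varphi_i-\alpha\Big(\int h\,d\mu+cF(i)\Big)\varphi_i=h+r\varphi_i .$$
Apply $V$ and multiply by $s-i$ to get $Vg=(s-i)Vh+r$. Now subtract $(\zeta-i)Vh$. ∎

*Proof of Theorem 1.* Fix a bounded open interval $J$. For $x\in J$ let
$$h_x(t)=\frac{f(t)-f(x)}{t-x},\qquad h_x(x)=f'(x).$$
This is continuous in $x$, and
$$|h_x(t)|\le\min\Big(\|f'\|_\infty,\frac{2\|f\|_\infty}{|t-x|}\Big)\le\frac{C}{1+|t|},$$
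with $C$ independent of $x\in J$. By (1), we have $M:=\sup_{x\in J}\|h_x\|_{L^2(\mu)}<\infty$. By (1) and dominated convergence, $\Phi_f(x)=f(x)-\alpha\int h_x\,d\mu$ is continuous on $J$.

Since $f=f(x)+(t-x)h_x$, the lemma gives $Vf-\Phi_f(x)=(s-x)Vh_x$. As $V$ is an isometry,
$$\int_{s\ne x}\frac{|Vf(s)-\Phi_f(x)|^2}{(s-x)^2}\,d\nu(s)\le M^2\qquad\text{for every }x\in J.$$
Fix a Borel representative of $Vf$ and integrate over $x\in J$. By Tonelli's theorem,
$$\int_J\frac{|Vf(s)-\Phi_f(x)|^2}{(s-x)^2}\,dx<\infty\qquad\text{for $\nu$-a.e. }s\in J.$$
The numerator is continuous in $x$, while $(s-x)^{-2}$ is not integrable near $x=s$. So the numerator vanishes at $x=s$, that is, $Vf(s)=\Phi_f(s)$. Since $J$ was arbitrary, the theorem follows. ∎

## 3. Standard facts used for Theorems 2–4

For a positive measure $\rho$ with $\int(1+x^2)^{-1}d\rho<\infty$, write
$$P\rho(z)=\frac1\pi\int\frac{\operatorname{Im}z}{|x-z|^2}\,d\rho(x),\qquad z\in\mathbb C_+ .$$
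We use the following textbook facts; see [7, Chapters I–II] and [8].

* **(P1)** As $y\downarrow0$, the measures $P\rho(x+iy)\,dx$ converge to $\rho$ vaguely, that is, against $C_c(\mathbb R)$. Also, $P\rho(x+iy)$ tends to the density of $\rho$ Lebesgue-a.e., and to $\infty$ $\rho_{\rm s}$-a.e.
* **(P2)** A holomorphic function on $\mathbb C_+$ with nonnegative imaginary part has finite boundary values a.e. A bounded holomorphic function is the Poisson integral of its boundary values.
* **(P3)** If $P\rho_n\to P\rho$ pointwise, then $\rho_n\to\rho$ vaguely. In particular, $\rho(O)\le\liminf\rho_n(O)$ for open $O$.

Fact (P3) holds because the measures $d\rho_n/(1+x^2)$ have bounded mass, and the functions $(1+x^2)/|x-z|^2$ span a dense subspace of $C(\mathbb R\cup\{\infty\})$.

Taking norms in $V\varphi_z=1/(s-z)$ gives the imaginary part of the classical Aronszajn–Krein formula:
$$P\mu=|1+\alpha F|^2\,P\nu. \tag{4}$$

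## 4. Absence of singular spectrum

The Aronszajn–Krein formula, combined with Goluzina's theorem, gives the weaker criterion in [1, Proposition 4.3], which the authors learned from Abakumov. We show that (4) yields the full criterion. Detecting a singular measure by composing its Cauchy transform with an auxiliary function is a familiar device; compare [9, 10].

*Proof of Theorem 2.* Put $H=-1/(\alpha(1+\alpha F))$. Since $\operatorname{Im}F=\pi P\mu$, formula (4) gives
$$\operatorname{Im}H=\pi P\nu=\alpha^2|H|^2\,\pi P\mu. \tag{5}$$
Suppose that $\nu_{\rm s}(I)>0$. We first find a function $u\ge0$ on $I$ such that
$$\int_I uw\,dx<\infty,\qquad\liminf_{\lambda\to\infty}\int_I\min\Big(\lambda,\frac u\lambda\Big)dx>0. \tag{6}$$

*Case 1: $\nu_{\rm s}$ charges the interior $O$ of $I$.* Take $u(x)=|H(x+i0)|^2$. By (5) and (P1), $\alpha^2uw=v$ a.e., which is integrable on $I$.

For $\lambda>0$ put $H_\lambda=\lambda H/(\lambda-iH)$. Since $|\lambda-iH|^2\ge\lambda^2+|H|^2$, we have $|H_\lambda|\le\lambda$ and
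$$0\le\operatorname{Im}H_\lambda=\frac{\lambda^2\operatorname{Im}H+\lambda|H|^2}{|\lambda-iH|^2}\le\operatorname{Im}H+\min\Big(\lambda,\frac{|H|^2}\lambda\Big).$$
By (P2), $\operatorname{Im}H_\lambda$ is the Poisson integral of its boundary values. It tends pointwise to $\operatorname{Im}H=\pi P\nu$ as $\lambda\to\infty$. So (P3) gives
$$\pi\nu(O)\le\liminf_{\lambda\to\infty}\int_O\operatorname{Im}H_\lambda(x+i0)\,dx\le\pi\int_Ov\,dx+\liminf_{\lambda\to\infty}\int_O\min\Big(\lambda,\frac u\lambda\Big)dx.$$
The last lower limit is therefore at least $\pi\nu_{\rm s}(O)>0$.

*Case 2: $\nu$ has an atom at an endpoint $a$ of $I$.* Take $u(x)=(x-a)^{-2}$. We have $y\operatorname{Im}H(a+iy)\ge\nu(\{a\})$, so (5) gives
$$\int\frac{d\mu(t)}{(t-a)^2+y^2}=\frac{\operatorname{Im}H(a+iy)}{\alpha^2y\,|H(a+iy)|^2}\le\frac1{\alpha^2\nu(\{a\})}.$$
Letting $y\downarrow0$ shows that $\int_Iuw\,dx<\infty$. Also $\min(\lambda,u/\lambda)=\lambda$ within distance $1/\lambda$ of $a$. Hence the second integral in (6) is at least $1$ for $\lambda\ge1/|I|$.

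*Conclusion.* By (6), there are $c,\lambda_0>0$ with $\int_I\min(\lambda,u/\lambda)\,dx\ge2c$ for all $\lambda\ge\lambda_0$. For $y>0$ put
$$Q(y)=\int_{I\cap\{w\ge y\}}u\,dx.$$
This is finite, and $\int_0^\infty Q(y)\,dy=\int_Iuw\,dx<\infty$ by Tonelli's theorem. Splitting $I$ into $\{w<y\}$ and $\{w\ge y\}$ gives
$$2c\le\lambda D(y)+\frac{Q(y)}\lambda\qquad(\lambda\ge\lambda_0).$$
Choose $\lambda=\lambda_0+Q(y)/c$. The last term is then at most $c$, so
$$\frac c{D(y)}\le\lambda_0+\frac{Q(y)}c.$$
The right side is integrable on $(0,\delta)$, contrary to the hypothesis. ∎

**Remark.** In [1] the hypothesis is also written as divergence at $0$ of $\int x^{-2}w^*(x)\,dx$, where $w^*$ is the increasing rearrangement of $w|_I$. The two forms are equivalent because $w^*$ is bounded near $0$ and, by Tonelli's theorem,
$$\int_0^{|I|}\frac{\min(w^*(x),\delta)}{x^2}\,dx=\int_0^\delta\Big(\frac1{D(y)}-\frac1{|I|}\Big)dy.$$

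## 5. Regularized Cauchy transforms

*Proof of Theorem 3. The bound.* Let $f\in L^2(\mu)$ have compact support, and put $K(z)=\int f(t)(z-t)^{-1}d\mu(t)$ for $z\in\mathbb C_+$. The lemma, with $c=0$, $\zeta=z$ and $h=f/(t-z)$, gives
$$\frac{\alpha K(z)}{s-z}=\frac{Vf}{s-z}-V\Big(\frac f{t-z}\Big).$$
Hence
$$\alpha^2\int\frac{|K(z)|^2}{|s-z|^2}\,d\nu(s)\le2\int\frac{|Vf|^2\,d\nu}{|s-z|^2}+2\int\frac{|f|^2\,d\mu}{|t-z|^2}.$$
Put $z=x+iy$ with $y=\varepsilon/2$, and integrate against $(y/\pi)\,dx$. The right side becomes $4\|f\|^2$. On the left, $K(\cdot+iy)$ is bounded and holomorphic on $\mathbb C_+$, so (P2) and Cauchy–Schwarz give
$$\frac y\pi\int\frac{|K(x+iy)|^2}{(s-x)^2+y^2}\,dx\ge|K(s+2iy)|^2=|T_\varepsilon f(s)|^2 .$$
Thus $|\alpha|\,\|T_\varepsilon f\|\le2\|f\|$. For general $f$, apply this to $f\mathbf 1_{[-n,n]}$ and use Fatou's lemma.

*The limit.* By (P1), (P2) and (4), the limit $m(s)=1+\alpha F(s+i0)$ exists Lebesgue-a.e. and satisfies $|m|^2v=w$. By (5) and (P1), $|H(s+iy)|\to\infty$ for $\nu_{\rm s}$-a.e. $s$, so $m$ exists and equals $0$ at those points. Consequently
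$$|m|^2d\nu=w\,dx\le d\mu,$$
and $f\mapsto mf$ is a contraction from $L^2(\mu)$ to $L^2(\nu)$. Define the bounded operator $T$ by $\alpha Tf=Vf-mf$. Since $m=1-\alpha T\mathbf 1$ in the notation of the theorem, it remains to prove convergence to $T$.

For $f\in C_c^1$,
$$(1+\alpha F(s+i\varepsilon))f(s)+\alpha T_\varepsilon f(s)=f(s)-\alpha\int h_s(t)\,\frac{s-t}{s-t+i\varepsilon}\,d\mu(t).$$
Wherever $m(s)$ exists and is finite we have $\mu(\{s\})=0$, so the right side tends to $\Phi_f(s)$ by dominated convergence. By Theorem 1, $T_\varepsilon f\to Tf$ $\nu$-a.e. A sequence that is bounded in $L^2$ and converges a.e. converges weakly to the same limit. The uniform bound and the density of $C_c^1$ extend the weak convergence to all $f\in L^2(\mu)$. ∎

## 6. Rigidity

*Proof of Theorem 4.* Fix $z\in\mathbb C_+$ and let $f(t)=1/(t-z)$. Direct substitution gives $\Phi_f(s)=(1+\alpha F(z))/(s-z)$.

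Put $f_n(t)=\chi(t/n)f(t)$, where $\chi\in C_c^1$, $0\le\chi\le1$, and $\chi=1$ near $0$. For fixed $s$ and large $n$ we have $f_n=f$ on $[s-1,s+1]$, so
$$|\Phi_{f_n}(s)-\Phi_f(s)|\le|\alpha|\,\|f_n-f\|_{L^1(\mu)}\to0.$$
Fatou's lemma gives $\|\Phi_f\|_{L^2(\sigma)}\le\|W\|\,\|f\|_{L^2(\mu)}$. This says that
$$|1+\alpha F(z)|^2P\sigma(z)\le\|W\|^2P\mu(z).$$
By (4), $P\sigma\le\|W\|^2P\nu$. By (P1), $d\sigma=\psi\,d\nu$ with $0\le\psi\le\|W\|^2$.

Theorem 1 and density now give $Wg=Vg$ $\sigma$-a.e. for every $g\in L^2(\mu)$. If $\psi$ vanished on a bounded set $E$ with $\nu(E)>0$, then $V^{-1}\mathbf 1_E$ would be a nonzero element of $\ker W$. Hence $\psi>0$ $\nu$-a.e.

Multiplication by $\psi^{-1/2}$ is therefore a unitary map from $L^2(\nu)$ to $L^2(\sigma)$ that intertwines multiplication by $s$. Its composition with $V$ is $U$, which proves the theorem. ∎
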